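\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\hsl}{\widehat{\mathfrak{sl}_2}}
\newcommand{\dd}{\mathrm d}
\allowdisplaybreaks

\title{A Short Proof of the Schechtman--Varchenko Identities\\
in Contragradient $\hsl$ Verma Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schechtman and Varchenko defined an embedding of the twisted de Rham complex
of a punctured projective line into a Lie algebra chain complex with
coefficients in contragradient $\hsl$ Verma modules. Its compatibility with
the differentials rests on two families of identities, which Slinkin and
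Varchenko proved by evaluating them on all Poincar\'e--Birkhoff--Witt
monomials. We prove these identities, for every highest weight and every
level, by computing three commutators. The proof needs no induction and no
classification of monomials.
\end{abstract}

\noindent\emph{Key words:} contragradient Verma modules; twisted de Rham
complex; singular vectors.

\noindent\emph{Mathematics Subject Classification:} 17B67; 17B56; 33C80.

\section{Introduction}

This paper concerns two families of identities in a contragradient Verma
module $V^*$ over the affine Lie algebra $\hsl$. They express the action of
$f/T^{a-1}$ and $e/T^a$ on the highest covector $v^*$ through covectors of the
dual Poincar\'e--Birkhoff--Witt (PBW) basis. Schechtman and
Varchenko~\cite{SV2} stated the identities and worked out their first cases.
A complete proof is the main result of Slinkin and
Varchenko~\cite[Theorem~3.2]{SlV}.

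The identities have two uses, both found in~\cite{SV2}. They show that the
twisted de Rham complex of a punctured line embeds into the chain complex of
the Lie algebra of $\slt$-valued functions on it. For the line, this extends
the description of logarithmic forms in~\cite{SV1} to forms with poles of any
order. They also produce some of the Malikov--Feigin--Fuchs singular
vectors~\cite{MFF}, at the resonant values of the parameters of the de Rham
complex.

The proof in~\cite{SlV}, the only complete one we know of, takes about half of
that paper. The PBW monomials are divided into four groups, and the terms of
the first identity are evaluated on each group. One group requires two
inductions on the number of Cartan factors.

Our goal is a short proof. We do not find the values of the separate terms.
We apply the commuting operators $eT^i$, $i\geq 0$, to the first identity.
This loses no information, because in the relevant degree these operators have
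no common kernel. They act on the covectors in the identity by erasing one
letter $f$. The result contains two sums with equal summands and opposite
signs, and what is left after cancellation is the required multiple of $v^*$.
Only the PBW theorem and the commutation relations are used.

It is a standard fact that a covector of positive degree is determined by its
images under raising operators. It is also standard that the operators $eT^i$
become partial derivatives in suitable coordinates, as in the Wakimoto
realization~\cite{W,F}. Lemma~\ref{lem erase} is an elementary form of these
two facts, and our contribution is the computation in
Section~\ref{sec comp}. The reduction of the second identity to the first by
the diagram automorphism is the one used in~\cite[Section~5.1]{SlV}; we
include its proof.

Section~\ref{sec DR} recalls the de Rham complex. Section~\ref{sec mod} states
the identities as Theorem~\ref{thm main} and derives the singular vectors from
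them. Section~\ref{sec hom} derives the embedding of complexes. We claim no
novelty for these two deductions. Theorem~\ref{thm main} is proved in
Section~\ref{sec proof}, which depends only on
Sections~\ref{sec alg}--\ref{sec main}.

\section{The twisted de Rham complex}\label{sec DR}

Let $z_1,\dots,z_n\in\C$ be distinct, let $m_1,\dots,m_n\in\C$, and let
$\kappa\neq 0$. Write $\Omega^p(U)$ for the space of regular algebraic
$p$-forms on $U=\C-\{z_1,\dots,z_n\}$. The master function
$\prod_j(t-z_j)^{-m_j/\kappa}$ determines the differential
\[
\partial\colon\ \Omega^0(U)\to\Omega^1(U),\qquad
\partial u=\dd u-\frac u\kappa\sum_{j=1}^n\frac{m_j\,\dd t}{t-z_j}.
\]
The functions $(t-z_p)^{-a}$ with $a\geq1$ and $t^a$ with $a\geq0$ are a basis
of $\Omega^0(U)$. Their products with $\dd t$ are a basis of $\Omega^1(U)$.
Expansion in partial fractions gives
\begin{align}
\kappa\,\partial\frac1{(t-z_p)^a}
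&=-\frac{(m_p+a\kappa)\,\dd t}{(t-z_p)^{a+1}}\notag\\
&\quad-\sum_{j\neq p}m_j\bigg[\frac1{(z_j-z_p)^a}\frac{\dd t}{t-z_j}
-\sum_{l=1}^a\frac1{(z_j-z_p)^l}\frac{\dd t}{(t-z_p)^{a+1-l}}\bigg],
\label{d fin}\\
\kappa\,\partial t^a
&=\Big(a\kappa-\sum_{j=1}^nm_j\Big)t^{a-1}\dd t
-\sum_{j=1}^nm_j\bigg[\frac{z_j^a\,\dd t}{t-z_j}
+\sum_{l=1}^{a-1}z_j^l\,t^{a-1-l}\dd t\bigg].
\label{d inf}
\end{align}
For $a=0$ the first term on the right of \eqref{d inf} is omitted.

\section{Modules over $\hsl$}\label{sec mod}

\subsection{The Lie algebra}\label{sec alg}

Let $\hsl=\slt[T,T^{-1}]\oplus\C c$. For $x\in\{e,h,f\}$ and $j\in\Z$ we write
\[
x_j=xT^j,\qquad\text{so that}\qquad x_{-j}=\frac{x}{T^j}.
\]
A subscript on $e$, $h$, $f$ always denotes a power of $T$. The element $c$ is
central, and
\begin{gather*}
[e_i,f_j]=h_{i+j}+i\delta_{i+j,0}\,c,\qquad
[h_i,e_j]=2e_{i+j},\qquad [h_i,f_j]=-2f_{i+j},\\
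[h_i,h_j]=2i\delta_{i+j,0}\,c,\qquad [e_i,e_j]=[f_i,f_j]=0 .
\end{gather*}
The algebra is graded by
\[
\deg f_{-j}=(j+1,j),\qquad \deg h_{-j}=(j,j),\qquad \deg e_{-j}=(j-1,j),
\qquad \deg c=(0,0).
\]
The relations show that
\[
\tau\colon\ e_j\mapsto f_{-j},\quad f_j\mapsto e_{-j},\quad
h_j\mapsto h_{-j},\quad c\mapsto c
\]
is an anti-automorphism. It changes the sign of the degree.

\subsection{Verma modules and their duals}

Let $m,k\in\C$ and $\kappa=k+2$. In this section and in
Section~\ref{sec proof} the value $\kappa=0$ is allowed. The Verma module
$V=V(m,k-m)$ has one generator $v$ and the defining relations
\[
e_0v=f_1v=0,\qquad h_0v=mv,\qquad cv=kv .
\]
Putting $\deg v=(0,0)$ gives a grading
$V=\bigoplus_{\gamma\in\Z_{\geq0}^2}V_\gamma$. The contragradient module is
$V^*=\bigoplus_\gamma V_\gamma^*$ with the action
\begin{equation}\label{dual}
\langle x\xi,w\rangle=\langle\xi,\tau(x)w\rangle,
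\qquad x\in\hsl,\quad \xi\in V^*,\quad w\in V .
\end{equation}
This is the action used in~\cite{SV2,SlV}, because $\tau$ exchanges the
Chevalley generators: $e_0\leftrightarrow f_0$ and
$f_1\leftrightarrow e_{-1}$.

Let $v^*\in V^*_{(0,0)}$ be given by $\langle v^*,v\rangle=1$. Then
$h_0v^*=mv^*$, and for degree reasons $v^*$ is killed by $e_0$ and by all
$x_j$ with $j>0$. Hence there is a homomorphism $S\colon V\to V^*$ with
$Sv=v^*$, the Shapovalov form.

\subsection{Bases}

We call the vectors
\begin{gather}
f_{-i_1}\cdots f_{-i_q}\;h_{-j_1}\cdots h_{-j_r}\;e_{-l_1}\cdots e_{-l_s}\,v,
\label{first}\\
e_{-l_1}\cdots e_{-l_s}\;h_{-j_1}\cdots h_{-j_r}\;f_{-i_1}\cdots f_{-i_q}\,v
\label{second}
\end{gather}
\emph{monomials of the first} and \emph{of the second kind}, respectively. Here
$q,r,s\geq0$ and
\[
i_1\geq\dots\geq i_q\geq0,\qquad j_1\geq\dots\geq j_r\geq1,\qquad
l_1\geq\dots\geq l_s\geq1 .
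\]
By the PBW theorem, the monomials of either kind are a basis of $V$. Following
\cite{SV2}, in $V_{(p_1,p_2)}$ we choose the first kind if $p_1>p_2$ and the
second kind if $p_1<p_2$. For a monomial $w$ of the chosen basis, $(w)^*$ is
the corresponding element of the dual basis.

\subsection{The identities}\label{sec main}

\begin{thm}[{\cite{SV2}, \cite[Theorem~3.2]{SlV}}]\label{thm main}
Let $m,k$ be arbitrary complex numbers and $a$ a positive integer. Then in
$V(m,k-m)^*$ we have
\begin{align}
\frac f{T^{a-1}}v^*&=(m+(a-1)(k+2))\Big(\frac f{T^{a-1}}v\Big)^*\notag\\
&\quad+\sum_{\ell=1}^{a-1}\bigg[\frac h{T^\ell}\Big(\frac f{T^{a-1-\ell}}v\Big)^*
+2\frac e{T^\ell}\sum_{\substack{i+j=a-1-\ell\\ i\geq j\geq0}}
\Big(\frac f{T^i}\frac f{T^j}v\Big)^*\bigg],\label{id A}\\
\frac e{T^a}v^*&=(a(k+2)-m-2)\Big(\frac e{T^a}v\Big)^*\notag\\
&\quad+\sum_{\ell=0}^{a-2}\bigg[-\frac h{T^{\ell+1}}
\Big(\frac e{T^{a-\ell-1}}v\Big)^*
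+2\frac f{T^\ell}\sum_{\substack{i+j=a-\ell\\ i\geq j\geq1}}
\Big(\frac e{T^i}\frac e{T^j}v\Big)^*\bigg].\label{id B}
\end{align}
\end{thm}

The proof is in Section~\ref{sec proof}. To shorten the formulas, for $b\geq0$
put
\begin{align*}
\varphi_b&=(f_{-b}v)^*,&
\psi_b&=\sum_{\substack{r+s=b\\ r\geq s\geq0}}(f_{-r}f_{-s}v)^*,\\
\bar\varphi_b&=(e_{-b-1}v)^*,&
\bar\psi_b&=\sum_{\substack{r+s=b\\ r\geq s\geq0}}(e_{-r-1}e_{-s-1}v)^*,
\end{align*}
and let all four be zero for $b<0$. With $b=a-1$, identities \eqref{id A} and
\eqref{id B} become
\begin{align}
f_{-b}v^*-\sum_{l=1}^b\big(h_{-l}\varphi_{b-l}+2e_{-l}\psi_{b-l}\big)
&=(m+b\kappa)\,\varphi_b,\label{A}\\
e_{-b-1}v^*-\sum_{l=1}^b\big({-h_{-l}}\bar\varphi_{b-l}
+2f_{1-l}\bar\psi_{b-l}\big)&=(k-m+b\kappa)\,\bar\varphi_b .\label{B}
\end{align}
In \eqref{B} we have put $l=\ell+1$ and used $a\kappa-m-2=k-m+b\kappa$.

\subsection{Singular vectors}

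The Kac--Kazhdan formula~\cite{KK}, which is needed only in this subsection,
says that the determinant of $S$ on $V_\gamma$ is a nonzero constant times
\begin{equation}\label{det}
\kappa^{N_\gamma}\prod_{l,a\geq1}
\big(m-l+1+(a-1)\kappa\big)^{\dim V_{\gamma-l(a,a-1)}}
\big(m+l+1-a\kappa\big)^{\dim V_{\gamma-l(a-1,a)}}
\end{equation}
for some integer $N_\gamma\geq0$. The zero sets of the linear functions in
\eqref{det}, including $\kappa$, are the \emph{resonance lines} of the
$(m,k)$-plane. Identify the spaces $V(m,k-m)$ with one another by means of the
monomials. Then
\[
X_a=(m+(a-1)\kappa)\,S^{-1}\varphi_{a-1},\qquad
Y_a=(m+2-a\kappa)\,S^{-1}\bar\varphi_{a-1}
\]
are rational vector functions of $(m,k)$. A \emph{singular vector} is a
nonzero homogeneous vector of nonzero degree that is killed by $e_0$
and~$f_1$.

\begin{thm}[{\cite[Theorem~6.2]{SV2}}]\label{thm sing}
Suppose that $m+(a-1)\kappa=0$ is the only resonance line through a given
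point. Then $X_a$ is regular at that point, and its value is a singular
vector, proportional to the Malikov--Feigin--Fuchs vector of degree $(a,a-1)$.
The same holds for $Y_a$, the line $m+2-a\kappa=0$ and the degree $(a-1,a)$.
\end{thm}

\begin{proof}
Put $b=a-1$. At the given point $S$ is invertible on $V_{(p_1,p_2)}$ whenever
$p_1<a$ or $p_2<b$, by \eqref{det}. Identity \eqref{A} gives
\[
X_a=f_{-b}v-\sum_{l=1}^b
\big(h_{-l}S^{-1}\varphi_{b-l}+2e_{-l}S^{-1}\psi_{b-l}\big).
\]
The covectors in the sum have $p_2<b$, so $X_a$ is regular at the point, and
$SX_a=0$ there. The vectors $e_0X_a$ and $f_1X_a$ lie in $\ker S$ and have
degrees $(a-1,b)$ and $(a,b-1)$, so they vanish.

The elements $h_{-l},e_{-l}$ with $l\geq1$ span a Lie subalgebra. Therefore the
sum above is a combination of monomials \eqref{second} with $r+s>0$, and
$X_a\neq0$. Finally, the determinant of $S$ on $V_{(a,b)}$ has a simple zero at
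the point, so the kernel of $S$ in this degree is $\C X_a$. It contains every
singular vector of this degree, in particular the one constructed
in~\cite{MFF}.

For $Y_a$, use \eqref{B} and interchange $p_1$ with $p_2$ and the two kinds of
monomials.
\end{proof}

\section{The embedding of complexes}\label{sec hom}

\subsection{The chain complex}

Keep the notation of Section~\ref{sec DR}, with $\kappa=k+2\neq0$. Put
$m_{n+1}=m_1+\dots+m_n-2$, $V_j=V(m_j,k-m_j)$ and
$W=V_1^*\otimes\dots\otimes V_{n+1}^*$.

An element $g$ of the Lie algebra $\slt(U)=\slt\otimes\Omega^0(U)$ acts on $W$
as a sum of $n+1$ operators, one in each factor. In the factor $j\leq n$ the
operator is the expansion of $g$ in powers of $T=t-z_j$. In the last factor it
is the expansion in powers of $T=1/t$, transformed by the automorphism
\[
\pi\colon\ e_j\mapsto f_j,\quad f_j\mapsto e_j,\quad h_j\mapsto-h_j,\quad
c\mapsto c .
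\]
The central terms cancel by the residue theorem, so $W$ is an
$\slt(U)$-module. The chain complex $C_\bullet(\slt(U),W)$ ends with the map
\[
\dd\colon\ \slt(U)\otimes W\to W,\qquad g\otimes w\mapsto gw .
\]
We place these two terms in degrees $-1$ and $0$. The de Rham complex placed in
the same degrees is denoted by $\Omega^\bullet(U)[1]$.

\subsection{The map of Schechtman and Varchenko}

Let $\mathbf v\in W$ be the tensor product of the highest covectors. For
$\xi\in V_j^*$, let $\xi^{(j)}$ be obtained from $\mathbf v$ by putting $\xi$ in
the $j$-th place. The linear maps $\eta^1\colon\Omega^1(U)\to W$ and
$\eta^0\colon\Omega^0(U)\to\slt(U)\otimes W$ of~\cite{SV2} are given on the
bases by
\begin{gather*}
\eta^1\Big(\frac{\dd t}{(t-z_p)^{b+1}}\Big)=-\kappa\,\varphi_b^{(p)},\qquad
\eta^1(t^b\dd t)=\kappa\,\bar\varphi_b^{(n+1)},\\
\eta^0\Big(\frac1{(t-z_p)^a}\Big)=\frac f{(t-z_p)^a}\otimes\mathbf v
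-\sum_{l=1}^a\bigg[\frac h{(t-z_p)^l}\otimes\varphi^{(p)}_{a-l}
+\frac{2e}{(t-z_p)^l}\otimes\psi^{(p)}_{a-l}\bigg],\\
\eta^0(t^a)=ft^a\otimes\mathbf v
-\sum_{l=1}^{a-1}\Big[ht^l\otimes\bar\varphi^{(n+1)}_{a-1-l}
+2et^{l-1}\otimes\bar\psi^{(n+1)}_{a-1-l}\Big].
\end{gather*}

\begin{thm}[{\cite{SV2}, \cite[Theorem~4.1]{SlV}}]\label{thm hom}
The maps $\eta^0$, $\eta^1$ are injective and satisfy
$\dd\eta^0=\eta^1\partial$. Thus they embed $\Omega^\bullet(U)[1]$ into
$C_\bullet(\slt(U),W)$.
\end{thm}

\begin{proof}
As in~\cite{SlV}, we compute $\dd\eta^0$ factor by factor. If $j\leq n$ and a
function $u$ is regular at $z_j$, then $eu$, $hu$, $fu$ send the highest
covector $v^*$ of $V_j^*$ to
\begin{equation}\label{reg}
0,\qquad m_ju(z_j)\,v^*,\qquad m_ju(z_j)\,\varphi_0,
\end{equation}
respectively. The last value comes from \eqref{A} with $b=0$.

Consider $\dd\eta^0((t-z_p)^{-a})$. In the $p$-th factor we obtain the
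left-hand side of \eqref{A} with $b=a$. The last factor contributes zero, since
all the functions involved vanish at infinity. The other factors are covered by
\eqref{reg}. The total is
\[
(m_p+a\kappa)\varphi_a^{(p)}+\sum_{\substack{1\leq j\leq n\\ j\neq p}}
m_j\bigg[\frac{\varphi_0^{(j)}}{(z_j-z_p)^a}
-\sum_{l=1}^a\frac{\varphi_{a-l}^{(p)}}{(z_j-z_p)^l}\bigg],
\]
which equals $\eta^1\partial((t-z_p)^{-a})$ by \eqref{d fin}.

Consider $\dd\eta^0(t^a)$. In the last factor we obtain the left-hand side of
\eqref{B} with $b=a-1$ if $a\geq1$, and $e_0v^*=0$ if $a=0$. By \eqref{reg} the
total is
\[
\Big(a\kappa-\sum_{j=1}^nm_j\Big)\bar\varphi_{a-1}^{(n+1)}
+\sum_{j=1}^nm_j\bigg[z_j^a\,\varphi_0^{(j)}
-\sum_{l=1}^{a-1}z_j^l\,\bar\varphi_{a-1-l}^{(n+1)}\bigg],
\]
which equals $\eta^1\partial(t^a)$ by \eqref{d inf}.

The map $\eta^1$ takes a basis to linearly independent vectors. The
$f$-component of $\eta^0(u)$ is $fu\otimes\mathbf v$. Hence both maps are
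injective.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{The operators $e_i$}

\begin{lem}\label{lem erase}
\textup{(a)} For all $i,b\geq0$,
\[
e_iv^*=0,\qquad e_i\varphi_b=\delta_{i,b}\,v^*,\qquad
e_i\psi_b=\varphi_{b-i}.
\]
\textup{(b)} If $\xi\in V^*_{(b+1,b)}$ and $e_i\xi=0$ for $i=0,\dots,b$, then
$\xi=0$.
\end{lem}

\begin{proof}
By \eqref{dual}, $\langle e_i\xi,w\rangle=\langle\xi,f_{-i}w\rangle$. Let $w$
run through the monomials of the first kind, which are a basis of the whole
of~$V$. In these monomials the letters $f$ stand on the left and commute with
one another. So $f_{-i}w$ is again a monomial of the first kind.

This monomial is never $v$. It is $f_{-b}v$ exactly when $i=b$ and $w=v$. It is
one of the monomials $f_{-r}f_{-s}v$ with $r+s=b$ exactly when $i\leq b$ and
$w=f_{-(b-i)}v$. Since $\psi_b$ takes the value $1$ on each of those monomials
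and $0$ on all others, part~(a) follows.

A monomial of the first kind and of degree $(b+1,b)$ has one more letter $f$
than letters~$e$. It is therefore of the form $f_{-i}w$ with $0\leq i\leq b$,
and the value of $\xi$ on it is $\langle e_i\xi,w\rangle$. This gives
part~(b).
\end{proof}

\subsection{Proof of formula (\ref{A})}\label{sec comp}

Let $R\in V^*_{(b+1,b)}$ be the left-hand side of \eqref{A}, and let
$0\leq i\leq b$. We apply $e_i$ to the three parts of $R$, using the
commutators
\[
[e_i,f_{-b}]=h_{i-b}+\delta_{i,b}\,b\,c,\qquad
[e_i,h_{-l}]=-2e_{i-l},\qquad [e_i,e_{-l}]=0
\]
and Lemma~\ref{lem erase}(a):
\begin{align}
e_i\,f_{-b}v^*&=h_{i-b}v^*+\delta_{i,b}\,bk\,v^*,\label{c1}\\
e_i\sum_{l=1}^bh_{-l}\varphi_{b-l}
&=(1-\delta_{i,b})\,h_{i-b}v^*-2\sum_{l=1}^be_{i-l}\varphi_{b-l},\label{c2}\\
e_i\sum_{l=1}^b2e_{-l}\psi_{b-l}
&=2\sum_{l=1}^{b-i}e_{-l}\varphi_{b-i-l}
=2\sum_{l=i+1}^be_{i-l}\varphi_{b-l}.\label{c3}
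\end{align}
The first term on the right of \eqref{c2} comes from $l=b-i$, which is in the
range of summation unless $i=b$. Subtracting \eqref{c2} and \eqref{c3} from
\eqref{c1}, and using $h_0v^*=mv^*$, we get
\[
e_iR=\delta_{i,b}\,(m+bk)\,v^*+2\sum_{l=1}^ie_{i-l}\varphi_{b-l}.
\]
In the remaining sum $i-l\geq0$, so each of its $i$ terms equals
$\delta_{i,b}\,v^*$ by Lemma~\ref{lem erase}(a). Therefore
\[
e_iR=\delta_{i,b}\,(m+bk+2b)\,v^*=e_i\big((m+b\kappa)\varphi_b\big),
\qquad i=0,\dots,b .
\]
Lemma~\ref{lem erase}(b) now gives $R=(m+b\kappa)\varphi_b$, which is
\eqref{A}.

\subsection{Proof of formula (\ref{B})}

The relations of Section~\ref{sec alg} show that
\[
\rho\colon\ e_j\mapsto f_{j+1},\quad f_j\mapsto e_{j-1},\quad
h_j\mapsto\delta_{j,0}\,c-h_j,\quad c\mapsto c
\]
is an automorphism of $\hsl$, and that $\rho\tau=\tau\rho$. Define new actions
on $V$ and $V^*$ by letting $x$ act as $\rho(x)$. Since $\rho$ exchanges $e_0$
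with $f_1$ and $h_0$ with $c-h_0$, the new action makes $V$ the Verma module
$V(k-m,m)$, with the same generator $v$. Since $\rho\tau=\tau\rho$, the new
action on $V^*$ is contragradient to it.

The monomials of the first kind for the new action are the monomials
\eqref{second} for the old action, multiplied by $(-1)^r$, where $r$ is the
number of letters $h$. So the covectors $\varphi_b$, $\psi_b$ for the new action
are the covectors $\bar\varphi_b$, $\bar\psi_b$ for the old one. Formula
\eqref{A} for the new action thus reads
\[
\rho(f_{-b})v^*-\sum_{l=1}^b\big(\rho(h_{-l})\bar\varphi_{b-l}
+2\rho(e_{-l})\bar\psi_{b-l}\big)=(k-m+b\kappa)\,\bar\varphi_b .
\]
This is \eqref{B}, and the proof of Theorem~\ref{thm main} is complete.\qed

\end{document}
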